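\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}

\title[Lagrange structures and weak Poisson brackets]
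{Lagrange structures and weak Poisson brackets\\ without the homogeneity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharapov derived a weak Poisson bracket from a Lagrange structure, assuming that the descendent presymplectic form is equivalent to its homogeneous part. He conjectured that this holds for all proper gauge systems. We disprove the conjecture and remove the assumption: every total BRST charge defines an $L_\infty$-algebra of weakly Hamiltonian forms. If the time slices are non-characteristic, the bracket is defined on all local observables, and the total BRST charges are in bijection with the weak Hamiltonian structures, both taken up to equivalence. For variational theories this condition on the slices is also necessary. It holds for evolution equations and for Yang--Mills theory.
\end{abstract}

\maketitle

\section{Introduction}

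Equations of motion that have no action can still be quantized if they carry a suitable extra structure. The path integral calls for a \emph{Lagrange structure} \cite{KazLS}, which is encoded in a total BRST charge $\Omega$. Deformation quantization calls for a \emph{weak Poisson structure} \cite{LS}, encoded in a functional $S$. Together with a generator $\Gamma$ of the time evolution, $S$ forms a \emph{weak Hamiltonian structure}. These notions extend the BV and BFV formalisms, and one expects them to be related by some form of the Legendre transformation.

A local passage from $\Omega$ to $S$ was proposed by Sharapov \cite[Sec.~4.3]{Sh1}. The charge $\Omega$ induces an odd presymplectic form $\omega_1=\omega_1^{(1)}+\omega_1^{(2)}+\cdots$ on each time slice, where the expansion is in powers of the sources. Suppose that
\begin{equation}\tag{H}\label{H}
\omega_1=e^{L_X}\omega_1^{(1)}\quad\text{for some vector field $X$ of positive momentum degree.}
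\end{equation}
Then the main result of \cite{Sh1} gives an $L_\infty$-structure on the Hamiltonian forms of degree zero, and hence a Lie bracket of observables. Remark 4.1 of that paper suggests that (H) follows from the properness of the classical BRST differential.

The purpose of this paper is to decide this question, to dispense with (H), and to invert the construction. The results are the following.
\begin{enumerate}
\item \emph{Every} total BRST charge defines an $L_\infty$-algebra and a Lie bracket of observables (Theorem \ref{A}). No regularity, properness or non-degeneracy is assumed. Under (H) the brackets of \cite{Sh1} are recovered.
\item The conjecture is false. There is a regular mechanical system with a proper BRST differential and a total BRST charge such that (H) fails for all canonically equivalent charges (Theorem \ref{counter}).
\item If the slices are non-characteristic (Definition \ref{nc}), then the bracket is defined on all local observables (Theorem \ref{all}). Furthermore, the equivalence classes of total BRST charges are in bijection with those of weak Hamiltonian structures (Theorem \ref{B}), and the bijection agrees with (1) (Theorem \ref{compare}). In particular, (H) becomes true after one adds auxiliary fields and makes a canonical transformation.
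\item For non-degenerate Lagrange structures, and so for all variational theories, the condition on the slices is necessary (Theorem \ref{sharp}).
\end{enumerate}
In (3) the phase-space coordinates are all the time derivatives of the fields. There are thus countably many auxiliary fields, and they are treated as formal variables. We do not claim that finitely many would suffice.

The closest earlier results concern systems given in a normal form. Kaparulin, Lyakhovich and Sharapov \cite{KLS} proved a one-to-one correspondence between integrable Lagrange structures and weak Hamiltonian structures for ordinary differential equations in involutive normal form, and left the extension to field theory open. Barnich and Grigoriev \cite{BG1} showed that for sigma models of AKSZ type the cohomology of functional multivectors reduces locally to that of the target. For general field theories a Lagrange structure is known to give a non-local Peierls bracket \cite{Sh2}, provided that advanced and retarded solutions exist. Local brackets of conservation laws were constructed in \cite{KKVV, Sh3}. The view of a shifted Poisson structure as a Lagrangian thickening, described in \cite{Cal}, is the counterpart in derived geometry of the picture used here.

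Our tools are Voronov's derived brackets \cite{Vor, CS}, the superfield construction of \cite{AKSZ, GD, KLS}, and the parent formulation of \cite{BG2}, which we apply in the time direction only. There are two new points. First, we do not use $\omega_1$ to define a bracket. We put its potential into a Maurer--Cartan element, where inhomogeneity does no harm. Second, we replace normal forms with a finiteness condition on the linearized BRST complex.

Sec.~2 fixes the notation. Sec.~3 contains the unconditional construction and the counterexample. Non-characteristic foliations are introduced in Sec.~4, and the equivalence of the two pictures is proved in Sec.~5. Appendix \ref{App} collects what we need about derived brackets, infinite series and Maurer--Cartan elements.

\section{The total BRST charge and its descendant}

\subsection{Forms on a time slice}
Let $M=\mathbb{R}\times N$ be an $n$-dimensional space-time with the foliation $\cF$ by the slices $t=\mathrm{const}$. The fields $\Phi^A$, ghosts included, are sections of a graded vector bundle $E$ of finite rank, which we identify with a pull-back from $N$. The source $\bar\Phi_A$ has the same parity as $\Phi^A$ and the opposite ghost number. We write $D$, or a dot, for the total time derivative and set $\Phi_k=D^k\Phi$, $\bar\Phi_k=D^k\bar\Phi$. The index $A$ is usually omitted.

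All objects are formal power series in the sources with local homogeneous components. The word \emph{degree} refers to the momentum degree, that is, the degree in the sources. It is counted by the Euler field $\cE$.

Let $\Lambda^p$ be the space of vertical $p$-forms on the jets of fields and sources, modulo total derivatives along $N$. This is the space $\widetilde\Lambda^{p,n-1}_{\cF}$ of \cite{Sh1}. We write its elements as integrals over $N$ and denote its part of degree $m$ by $\Lambda^p_m$. Thus $\cA=\Lambda^0_0$ consists of the local functionals of the fields on a slice, while $\Lambda^0/D\Lambda^0$ consists of the local functionals on $M$.

Let $\fX$ be the Lie superalgebra of $\cF$-evolutionary vector fields. These are the vertical fields commuting with the total derivatives along $N$. The values of such a field on $\Phi_k$ and $\bar\Phi_k$, $k\geq 0$, can be chosen independently.

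Signs are governed by the total parity, denoted by a tilde, with $\delta$ odd. All commutators are graded, and
\[
L_X=[i_X,\delta]=i_X\delta+(-1)^{\tilde X}\delta i_X,\qquad [L_X,i_Y]=i_{[X,Y]} .
\]
In degree $m>0$ the operator $h=m^{-1}i_{\cE}$ satisfies $h\delta+\delta h=1$. Hence a closed form of positive degree is exact, and a closed $0$-form of positive degree vanishes.

\begin{lemma}\label{inj}
The operator $D$ is injective on $\Lambda^p_m$ for $m>0$.
\end{lemma}

\begin{proof}
Let $u$ stand for $\bar\Phi$ or $\delta\bar\Phi$. The Euler--Lagrange derivatives along $N$ obey
\[
\frac{\delta (D\alpha)}{\delta u_{k+1}}=D\frac{\delta\alpha}{\delta u_{k+1}}+\frac{\delta\alpha}{\delta u_{k}} .
\]
If $D\alpha=0$, descending induction on $k$ shows that all $\delta\alpha/\delta u_k$ vanish. Then $m\alpha=L_{\cE}\alpha=0$.
\end{proof}

\subsection{The descendent presymplectic form}
We put $\omega=\int_N\delta\bar\Phi_A\,\delta\Phi^A$ and normalize the Poisson bracket by $\{\bar\Phi_A,\Phi^B\}=\delta_A^B$. Our conventions differ from those of \cite{Sh1} by inessential signs.

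A \emph{total BRST charge} is an odd local functional $\Omega=\int dt\,O=\Omega_1+\Omega_2+\cdots$ of ghost number $1$ such that $\{\Omega,\Omega\}=0$. Here $\Omega_m$ has degree $m$. The charge generates the homological vector field
\[
\cQ=\{\Omega,\,\cdot\,\}=Q+\cQ_1+\cQ_2+\cdots ,
\]
where $\cQ_m$ has degree $m$. The leading term $Q$ is the classical BRST differential, and $\cQ_1$ contains the Lagrange anchor. We call $H(\cA,Q)$ the space of \emph{observables}.

The descendent form $\omega_1\in\Lambda^2$ is obtained by integration by parts:
\begin{equation}\label{desc}
\delta O=i_{\cQ}\omega+D\theta_1,\qquad \omega_1=\delta\theta_1,\qquad L_{\cQ}\omega=D\omega_1 .
\end{equation}
It has positive degree. By Lemma \ref{inj}, the last equation determines $\omega_1$ and implies that $L_{\cQ}\omega_1=0$. The component $\omega_1^{(m)}$ depends only on $\Omega_m$.

Two charges are \emph{equivalent} if $\Omega'=e^Y\Omega$, where $Y=\{G,\,\cdot\,\}$ and $G$ is an even local functional of ghost number $0$ and degree $\geq2$. In this case $e^{L_Y}\omega=\omega+D\beta$ for a closed form $\beta$ of degree $\geq 2$. Applying $L_{\cQ'}$ and cancelling $D$, we find
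\begin{equation}\label{change}
e^{L_Y}\omega_1=\omega_1'+L_{\cQ'}\beta .
\end{equation}

A form $H\in\Lambda^0$ is \emph{Hamiltonian} if
\begin{equation}\label{ham}
i_X\omega_1=-(-1)^{\tilde X}\delta H
\end{equation}
for some $X\in\fX$. The bracket of Hamiltonian forms is $(H,H')=XH'$. The field $\cQ$ has the Hamiltonian $\Sigma=h\,i_{\cQ}\omega_1$.

In (H) the field $X\in\fX$ is even and has ghost number zero. If (H) holds, one transforms all objects by $e^{-L_X}$, after which $\omega_1$ is homogeneous of degree one. The brackets of \cite{Sh1} are then
\begin{equation}\label{old}
\{a_1,\dots,a_m\}=(\cdots(\Sigma^{(m)},a_1),\dots,a_m),
\end{equation}
where the $a_i$ are Hamiltonian forms of degree zero.

\subsection{Potentials}
Let $\varpi$ be a closed $\cQ$-invariant $2$-form of positive degree. A \emph{potential} of $\varpi$ is an element $\vartheta=\theta+\sigma\in\Lambda^1\oplus\Lambda^0$ of positive degree such that
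\begin{equation}\label{pot}
\delta\theta=\varpi,\qquad L_{\cQ}\theta+\delta\sigma=0,\qquad i_{\cE}\theta^{(1)}=0 .
\end{equation}
Potentials exist: take $\theta=h\varpi$ and $\sigma=-hL_{\cQ}\theta$. For any potential the $0$-form $L_{\cQ}\sigma$ is closed and therefore zero. Thus
\begin{equation}\label{cocycle}
(L_{\cQ}+\delta)\vartheta=0\quad\text{modulo $2$-forms}.
\end{equation}
Since $i_{\cE}$ anticommutes with $L_Q$, we also have $\sigma^{(1)}=0$.

\begin{lemma}\label{exact}
Let $\beta$ be a closed $2$-form of positive degree and $\vartheta$ a potential of $L_{\cQ}\beta$. Then $\vartheta=(L_{\cQ}+\delta)\gamma$ modulo $2$-forms, where $\gamma=\gamma_1+\gamma_0\in\Lambda^1\oplus\Lambda^0$, the form $\gamma_1$ has degree $\geq1$, and $\gamma_0$ has degree $\geq 2$. If $\beta$ has degree $\geq2$, then so has $\gamma_1$.
\end{lemma}

\begin{proof}
Put $\gamma_1=-h\beta$. The form $\theta-L_{\cQ}\gamma_1$ is closed, so it equals $\delta\gamma_0$ with $\gamma_0=h(\theta-L_{\cQ}\gamma_1)$. The last condition in (\ref{pot}) and $i_{\cE}^2=0$ give $\gamma_0^{(1)}=0$. Finally, $\sigma-L_{\cQ}\gamma_0$ is a closed $0$-form and so vanishes.
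\end{proof}

\section{Weak Poisson bracket from an arbitrary Lagrange structure}

\subsection{Weakly Hamiltonian forms}
The operators $L_X$ and $\delta$ act on $\Lambda^0\oplus\Lambda^1$, regarded as the quotient of all forms by the $p$-forms with $p\geq2$. Consider the semidirect product
\[
\fG=(\fX\oplus\mathbb{R}\delta)\ltimes\Pi(\Lambda^0\oplus\Lambda^1).
\]
The forms enter with reversed parity and commute with each other. For a form $\mu$ we have $[X,\mu]=L_X\mu$ and $[\delta,\mu]=\delta\mu$, while $[\delta,X]=[\delta,\delta]=0$.

Define the \emph{weight} of a vector field to be its degree, the weight of a form to be its degree minus one, and the weight of $\delta$ to be zero. The bracket respects the weight, and $\fG=\prod_{k\geq-1}\fG_k$. We put
\[
\cP=\fG_{-1}=\{\,u=\xi-a+\alpha\,\},\qquad \pr u=a .
\]
Here $a\in\cA$, $\alpha\in\Lambda^1_0$, and $\xi$ is a vector field of degree $-1$. Such a field shifts each $\bar\Phi_k$ by a local function $\xi_k$ of the fields.

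Let $\vartheta=\theta+\sigma$ be the potential of $\omega_1$ with $\theta=h\omega_1$. By (\ref{cocycle}), the odd element
\begin{equation}\label{Delta}
\Delta=\cQ+\delta+\vartheta=\Delta_0+\Delta_1+\cdots
\end{equation}
satisfies $[\Delta,\Delta]=0$. We define odd symmetric operations on $\cP$ by
\begin{equation}\label{ell}
\ell_m(u_1,\dots,u_m)=[\cdots[\Delta_{m-1},u_1],\dots,u_m].
\end{equation}
The form $\theta^{(1)}$ contains no variations of the sources, so that $i_\xi\theta^{(1)}=0$ and $L_\xi\theta^{(1)}=i_\xi\omega_1^{(1)}$. Since $\Delta_0=Q+\delta+\theta^{(1)}$, we get
\begin{equation}\label{ell1}
\ell_1u=[Q,\xi]-Qa+\big(L_Q\alpha-\delta a-(-1)^{\tilde\xi}i_\xi\omega_1^{(1)}\big).
\end{equation}
A cocycle is therefore a BRST-invariant functional $a$ together with a BRST-invariant field $\xi$ which is Hamiltonian for $a$, relative to $\omega_1^{(1)}$, up to the exact term $L_Q\alpha$. We call $\cP$ the complex of \emph{weakly Hamiltonian forms}. It depends only on the classical charge $\Omega_1$, and $\pr:\cP\to\cA$ is a chain map.

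\subsection{The brackets}

\begin{thm}\label{A}
Let $\Omega$ be any total BRST charge.
\begin{itemize}
\item[(a)] The operations (\ref{ell}) make $\cP$ an $L_\infty$-algebra. The algebras of equivalent charges are related by an $L_\infty$-isomorphism whose linear part is the identity.
\item[(b)] The operation $\ell_2$ induces a Lie bracket on the image of $H(\cP)$ in the space of observables. For cocycles $u_i=\xi_i-a_i+\alpha_i$ with even $a_i$ it is given, modulo $Q$-exact terms, by
\begin{equation}\label{peierls}
\{a_1,a_2\}=V_1a_2=-V_2a_1,\qquad V_i=[\cQ_1,\xi_i].
\end{equation}
\item[(c)] Suppose that (H) holds. After an $L_\infty$-isomorphism with identical linear part, the elements $\xi-a$ with $i_\xi\omega_1^{(1)}=-(-1)^{\tilde\xi}\delta a$ form a subalgebra of $\cP$. The map $\pr$ is a strict homomorphism of this subalgebra onto the algebra (\ref{old}).
\end{itemize}
\end{thm}

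\begin{proof}
(a) The Jacobi identities follow from $[\Delta,\Delta]=0$ by Lemma \ref{derived}. Let $\Omega'=e^Y\Omega$. Then $e^{\ad Y}\Delta=\cQ'+\delta+e^{L_Y}\vartheta$. By (\ref{change}), the difference $e^{L_Y}\vartheta-\vartheta'$ is a potential of $L_{\cQ'}\beta$. Lemma \ref{exact} gives a form $\gamma$ of weight $\geq1$ such that
\[
e^{\ad Y}\Delta=\Delta'+[\Delta',\gamma]=e^{-\ad\gamma}\Delta' .
\]
It remains to apply Lemma \ref{derived} to $Y$ and to $\gamma$.

(b) Multiplying by odd constants if necessary, we may take the $a_i$ even and the $\xi_i$ odd. Write $\approx$ for equality modulo $Q\cA$. The fields $V_i$ commute with $Q$, and $i_{\xi_j}\omega_1^{(1)}=\delta a_j-L_Q\alpha_j$ by (\ref{ell1}). Hence
\begin{equation}\label{Va}
i_{V_i}i_{\xi_j}\omega_1^{(1)}\approx V_ia_j .
\end{equation}
The part of degree two of $L_{\cQ}\omega_1=0$ reads $L_Q\omega_1^{(2)}+L_{\cQ_1}\omega_1^{(1)}=0$. Contract it with $\xi_1$ and $\xi_2$. Since $i_{\xi_1}i_{\xi_2}\omega_1^{(1)}$ has negative degree and vanishes, (\ref{Va}) gives
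\begin{equation}\label{skew}
V_1a_2+V_2a_1\approx0 .
\end{equation}
Next, (\ref{pot}) and $i_{\cE}\theta=0$ imply $2\sigma^{(2)}=-i_{\cE}L_{\cQ_1}\theta^{(1)}=i_{\cQ_1}\theta^{(1)}$. Therefore
\[
2\,\xi_2\xi_1\sigma^{(2)}=i_{V_2}L_{\xi_1}\theta^{(1)}-i_{V_1}L_{\xi_2}\theta^{(1)}\approx V_2a_1-V_1a_2 .
\]
From (\ref{ell}) we now obtain
\[
\pr\ell_2(u_1,u_2)=V_1a_2-V_2a_1+\xi_2\xi_1\sigma^{(2)}\approx\tfrac12(V_1a_2-V_2a_1).
\]
Together with (\ref{skew}) this proves (\ref{peierls}). If $a_2\approx0$, then $V_1a_2\approx0$. So the kernel of $H(\cP)\to H(\cA,Q)$ is an ideal, and the bracket descends to the image.

(c) Conjugate $\Delta$ by $e^{-\ad X}$, with $X$ taken from (H). This makes $\omega_1$ homogeneous. By Lemma \ref{exact} with $\beta=0$, a further conjugation gives $\theta=\theta^{(1)}$. Both steps induce isomorphisms of the required kind, by Lemma \ref{derived}.

Now $\delta+\theta$ has weight zero, so its centralizer $\mathfrak Z$ in $\fX\ltimes\Pi\Lambda^0$ is a subalgebra graded by weight. For an arbitrary element $X+b$ of $\fX\ltimes\Pi\Lambda^0$ we have
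\[
[\delta+\theta,X+b]=\delta b-(-1)^{\tilde X}L_X\theta=-\delta H-(-1)^{\tilde X}i_X\omega_1,\qquad H=i_X\theta-b .
\]
Thus $\mathfrak Z$ consists of the pairs $(X,H)$ obeying (\ref{ham}). For two elements of $\mathfrak Z$,
\[
XH'=i_{[X,X']}\theta+(-1)^{\tilde X\tilde X'}X'b-Xb',
\]
and the right-hand side is the Hamiltonian of $[X+b,X'+b']$. So $X+b\mapsto H$ is a homomorphism onto the algebra of Hamiltonian forms, as in prequantization. It equals $\pr$ in weight $-1$, and it sends $\cQ+\sigma\in\mathfrak Z$ to $\Sigma$. On $\mathfrak Z_{-1}$ the summand $\delta+\theta$ of $\Delta$ does not contribute to (\ref{ell}). Hence (\ref{ell}) preserves $\mathfrak Z_{-1}$ and is mapped to (\ref{old}).
\end{proof}

\begin{rem}
The proof does not depend on the product structure of $M$. For any foliation of codimension one, take $\Lambda^p=\widetilde\Lambda^{p,n-1}_{\cF}$ and derive (\ref{change}) with the horizontal differential in place of $D$. The exactness of the rows of the variational bicomplex then replaces Lemma \ref{inj}.
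\end{rem}

\subsection{Example: a proper system violating (H)}\label{ex}
Let $n=1$ and consider the equations
\begin{equation}\label{ode}
\dot z^1=0,\qquad \dot z^2=0,\qquad \dot z^3-y\dot x=0,\qquad x=0,\qquad y=0 .
\end{equation}
They are regular and have neither gauge symmetries nor identities. With odd fields $\eta^1,\eta^2,\eta^3,\mu,\nu$ of ghost number $-1$, we put $\Omega=\Omega_1+\Omega_2$, where
\begin{align*}
\Omega_1&=\int dt\,\big[\dot z^1\bar\eta_1+\dot z^2\bar\eta_2+(\dot z^3-y\dot x)\bar\eta_3+x\bar\mu+y\bar\nu\big],\\
\Omega_2&=\int dt\,\big[z^3(\bar\eta_1\bar z_2-\bar\eta_2\bar z_1)-(\eta^3+\dot x\nu)\bar\eta_1\bar\eta_2\big].
\end{align*}
The vector field $\cQ$ annihilates $z^3,x,y$, and
\[
\cQ z^1=-z^3\bar\eta_2,\qquad \cQ z^2=z^3\bar\eta_1,\qquad \cQ(\eta^3+\dot x\nu)=\dot z^3 .
\]
It follows that $\frac12\{\Omega,\Omega\}=\int dt\,D(z^3\bar\eta_1\bar\eta_2)=0$. If $\eta^3+\dot x\nu$ is taken as the new $\eta^3$, the classical differential becomes
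\begin{equation}\label{koszul}
Q\eta^i=\dot z^i,\qquad Q\mu=x,\qquad Q\nu=y .
\end{equation}
This is a Koszul resolution of the shell, so $Q$ is proper.

\begin{thm}\label{counter}
No total BRST charge equivalent to $\Omega$ satisfies (H).
\end{thm}

\begin{proof}
We work in the original variables and put $\lambda=\delta z^3-y\,\delta x$. By (\ref{desc}),
\[
\theta_1^{(1)}=\delta z^1\,\bar\eta_1+\delta z^2\,\bar\eta_2+\lambda\,\bar\eta_3,\qquad
\theta_1^{(2)}=\nu\,\delta x\,\bar\eta_1\bar\eta_2 .
\]
Suppose that an equivalent charge satisfies (H). In degree two, (\ref{change}) then gives $\omega_1^{(2)}=L_X\omega_1^{(1)}+L_Q\beta$ for some even field $X$ of degree one and some closed form $\beta$. Hence
\begin{equation}\label{obs}
\theta_1^{(2)}=i_X\omega_1^{(1)}+L_Q\gamma+\delta b
\end{equation}
for some $\gamma\in\Lambda^1_2$ and $b\in\Lambda^0_2$.

Set $\bar\eta_1$ and $\bar\eta_2$ equal to odd constants $e_1$ and $e_2$. Set all the other sources and the fields $z^1,z^2,\eta^1,\eta^2$ to zero, and prolong these conditions to the jets. This substitution commutes with $Q$, because $Q$ takes each source to a combination of $\dot{\bar\eta}_1$, $\dot{\bar\eta}_2$, $\bar\eta_3$, $\dot{\bar\eta}_3$, $\bar\mu$, $\bar\nu$. It turns $i_X\omega_1^{(1)}$ into $\pm\lambda\,X\bar\eta_3$. The coefficient of $e_1e_2$ in (\ref{obs}) therefore has the form
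\[
\nu\,\delta x=g\lambda+L_Q\gamma'+\delta b' .
\]
Apply $L_Q$ and use $L_Q\lambda=0$ and $y\,\delta x=\delta z^3-\lambda$. The result is
\[
\delta(z^3+Qb')=(1+Qg)\lambda .
\]
So $(1+Qg)\lambda$ is closed. Multiplying its differential by $\lambda$, we get $(1+Qg)\,\lambda\,\delta\lambda=0$. Since $\lambda\,\delta\lambda=\pm\delta z^3\delta x\,\delta y$, this forces $Qg=-1$. But $Q$ vanishes at the origin of the jet space, a contradiction.
\end{proof}

The example also explains why the Hamiltonian forms have to be enlarged. Let $a\in\cA$ be Hamiltonian for $\omega_1^{(1)}$. Then $\delta a=f_1\delta z^1+f_2\delta z^2+f_3\lambda$, and the argument just used gives $f_3=0$. Thus $a$ depends only on $t,z^1,z^2$. On the other hand, (\ref{peierls}) with $\xi_i=-\partial/\partial\bar\eta_i$ yields $\{z^1,z^2\}=-z^3$. The Hamiltonian observables are not closed under the bracket.

\section{Non-characteristic foliations}

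\subsection{The finiteness condition}
So far the slices have been unrelated to the dynamics. We now require that finitely many time derivatives on a slice determine the linearized field up to BRST homotopy.

Let $\cC=\Lambda^{1,0}(J^\infty E)$ be the module of vertical $1$-forms on the jets of the fields. Let $\cC_K$ be the submodule generated by the $\delta\Phi_k$ with $k\leq K$ and their derivatives along $N$. A \emph{spatial operator} is an endomorphism of $\cC$ which is linear over local functions, commutes with the total derivatives along $N$, and maps each $\cC_K$ into some $\cC_{K'}$. It is \emph{finite} if its whole image lies in some $\cC_K$. The spatial operators form an algebra with the differential $[L_Q,\,\cdot\,]$, and the finite ones form a two-sided differential ideal. They also act on $\Lambda^1_0$.

\begin{definition}\label{nc}
The foliation $\cF$ is \emph{non-characteristic} for $Q$ if there are spatial operators $\kappa$ and $\rho$, with $\kappa$ odd and $\rho$ finite, such that
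\begin{equation}\label{C}
1=[L_Q,\kappa]+\rho .
\end{equation}
\end{definition}

This condition does not involve the Lagrange structure. It is preserved by invertible local changes of the fields, since these replace the filtration $\cC_K$ with a cofinal one. The following test is modelled on the Green's witnesses of \cite{BMS}, but requires no hyperbolicity.

\begin{proposition}\label{witness}
Let $\chi$ be an odd spatial operator commuting with $D$. Suppose that, for some $r\geq1$ and all $A$,
\[
[L_Q,\chi]\,\delta\Phi^A=\delta\Phi^A_r\mod\cC_{r-1}.
\]
Then $\cF$ is non-characteristic.
\end{proposition}

\begin{proof}
The operator $B=[L_Q,\chi]$ takes $\delta\Phi_k$ to $\delta\Phi_{k+r}$ modulo $\cC_{k+r-1}$. Hence it is injective and $\cC=B\cC\oplus\cC_{r-1}$. Let $R$ be $B^{-1}$ on the first summand and zero on the second. Modulo finite operators, $R$ is inverse to the closed element $B$, and so $R$ is closed. Thus $[L_Q,\chi R]=BR=1$ modulo finite operators.
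\end{proof}

\subsection{Examples: evolution equations and Yang--Mills fields}
Suppose that the fields come in pairs $(\phi,\eta)$, and that $Q\phi$ and $Q\eta-D^r\phi$ contain only time derivatives of order less than $r$. Spatial derivatives may enter arbitrarily. Then Proposition \ref{witness} applies with $\chi\,\delta\phi=-\delta\eta$ and $\chi\,\delta\eta=0$. This covers all systems $D^r\phi=F$ solved for the highest time derivative, including the chiral bosons of \cite{Sh1}. With $r=1$ it covers gauge systems in first-order form, such as the AKSZ models. For (\ref{koszul}) one adds $\chi\,\delta x=-\delta\dot\mu$ and $\chi\,\delta y=-\delta\dot\nu$. So the system of Sec.~\ref{ex} is non-characteristic too.

For Yang--Mills theory in Minkowski space, with $\partial^\mu\partial_\mu=D^2-\nabla^2$, the linear part of $Q$ is
\[
QC=0,\qquad QA_\mu=\partial_\mu C,\qquad QA^*_\mu=\partial^\nu(\partial_\nu A_\mu-\partial_\mu A_\nu),\qquad QC^*=\partial^\mu A^*_\mu .
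\]
Put
\[
\chi\,\delta C=-\partial^\mu\delta A_\mu,\qquad \chi\,\delta A_\mu=-\delta A^*_\mu,\qquad \chi\,\delta A^*_\mu=-\partial_\mu\delta C^*,\qquad \chi\,\delta C^*=0 .
\]
The linear part of $Q$ contributes $\partial^\mu\partial_\mu\delta\Phi^A$ to $[L_Q,\chi]\delta\Phi^A$. The only derivatives in the interaction terms are first derivatives of $A$ in $QA^*$. In the commutator these terms meet only the algebraic component $\delta A\mapsto-\delta A^*$ of $\chi$. So the interaction contributes terms of order at most one, and Proposition \ref{witness} applies with $r=2$.

\subsection{All observables are weakly Hamiltonian}

\begin{thm}\label{all}
If $\cF$ is non-characteristic, then $\pr:\cP\to\cA$ is a quasi-isomorphism. In particular, the bracket of Theorem \ref{A}(b) is defined on the whole space $H(\cA,Q)$.
\end{thm}

\begin{proof}
We must show that $\cK=\ker\pr$ is acyclic. A form in $\Lambda^1_0$ is uniquely a finite sum $\alpha=\sum_k\int_N\delta\Phi_k\,\alpha^k$. Describe $z=\xi+\alpha\in\cK$ by the components $z^k=\alpha^k$ and $z^{-1-k}=\xi_k$, $k\geq0$. For $j\in\mathbb Z$ let $\cK_j$ consist of the elements with $z^k=0$ for all $k>j$. This filtration is exhaustive, and it is complete as $j\to-\infty$.

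Let $\theta_0=i_{\cE}\omega=\int_N\delta\Phi\,\bar\Phi$. Contracting $L_Q\omega=D\omega_1^{(1)}$ with $\cE$ gives $L_Q\theta_0=-D\theta^{(1)}$. This means that the operator
\[
T(\xi+\alpha)=[D-\theta_0,\,\xi+\alpha]=[D,\xi]+D\alpha+L_\xi\theta_0
\]
commutes with the differential $\ell_1=[Q+\theta^{(1)},\,\cdot\,]$ of $\cK$. In components, $(Tz)^k=Dz^k\pm z^{k-1}$. So $T$ maps $\cK_j$ bijectively onto $\cK_{j+1}$. As $\omega_1^{(1)}$ is local, $\ell_1\cK_{-1}\subset\cK_r$ for some $r\geq0$. Hence $\ell_1\cK_j\subset\cK_{j+r+1}$ for all $j$, and $\ell_1$ is continuous.

If $z=\xi+\alpha$ is a cocycle, then $L_Q\alpha=\pm i_\xi\omega_1^{(1)}\in\cK_r$. By (\ref{C}),
\[
z-\ell_1(\kappa\alpha)=\xi+\kappa L_Q\alpha+\rho\alpha\in\cK_b,
\]
where $b\geq0$ does not depend on $z$. Choose $c$ so that $\kappa$ maps the $1$-forms in $\cK_{b+1}$ into $\cK_{b+1+c}$. We have then proved the following statement for $j=b+1$: every cocycle in $\cK_j$ is the sum of a cocycle in $\cK_{j-1}$ and an element of $\ell_1\cK_{j+c}$. Applying powers of $T$, we get this statement for all $j$. Iterating it represents any cocycle as $\ell_1$ of a convergent series.
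\end{proof}

\section{$P_\infty$ from $S_\infty$ and back}

In this section the classical charge $\Omega_1$ is fixed. Expressions in infinitely many fields are \emph{tame} series in the sense of Appendix \ref{tame}.

\subsection{Weak Hamiltonian structures}
Regard the time derivatives $\Phi_k$ as independent fields $q_k$ on $N$. Introduce antifields $p^k$ of the opposite parity and of ghost number $1-\mathrm{gh}(q_k)$, with the odd bracket $(p^k,q_l)=\delta^k_l$. The corresponding symplectic form is
\[
\omega_c=\delta\theta_c,\qquad \theta_c=\sum_k\int_N\delta q_k\,p^k .
\]
Let $\cV$ be the space of functionals of $q$, $p$ and $t$ of positive degree in $p$. The classical dynamics is described by
\[
S_1=\sum_k\int_N(Q\Phi_k)(q)\,p^k,\qquad \Gamma_1=\sum_k\int_N q_{k+1}\,p^k .
\]
Indeed, on functions of $q$ we have $(S_1,\,\cdot\,)=Q$ and $\partial_t+(\Gamma_1,\,\cdot\,)=D$.

Following \cite{LS}, but allowing explicit time dependence, we define a \emph{weak Hamiltonian structure} to be a pair of series in $p$,
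\[
S=S_1+S_2+\cdots,\qquad \Gamma=\Gamma_1+\Gamma_2+\cdots,
\]
such that $(S,S)=0$ and $\partial_tS+(\Gamma,S)=0$. Here $S$ is even of ghost number $2$, and $\Gamma$ is odd of ghost number $1$. The derived brackets of $S$ form the weak Poisson structure. With an odd constant $\epsilon$ of ghost number $1$ and $\bS=S+\epsilon\Gamma$, the two equations combine into
\[
\epsilon\,\partial_t\bS+\tfrac12(\bS,\bS)=0 .
\]
Put $\bS_1=S_1+\epsilon\Gamma_1$. Then $\bS-\bS_1$ is a Maurer--Cartan element of the differential Lie algebra
\[
\fH=\big(\cV[\epsilon],\ \epsilon\,\partial_t+(\bS_1,\,\cdot\,)\big).
\]
Two structures are \emph{equivalent} if they are related by a gauge transformation of $\fH$ whose generator has degree $\geq2$ in $p$. Infinitesimally, this combines a time-dependent canonical transformation with the addition of an $S$-exact term to $\Gamma$.

In the same way, $\Omega-\Omega_1$ is a Maurer--Cartan element of the algebra $\fL$ of local functionals on $M$ of positive degree, with the differential $\{\Omega_1,\,\cdot\,\}$. We shall map $\fH$ and $\fL$ into a third algebra.

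\subsection{The extended system}
Let $q_k$ and $p^k$ depend on time, and combine them with new fields into the superfields
\[
\mathbf q_k=q_k+\psi_k\,\epsilon,\qquad \mathbf p^k=p^k+\bar q^{\,k}\epsilon .
\]
We regard $q_k$ and $\psi_k$ as fields on $M$, with the sources $\bar q^{\,k}$ and $\bar\psi^k=(-1)^{\tilde p}p^k$. Put
\[
\Phi=q_0,\qquad v_k=q_{k+1}-\dot q_k .
\]
The passage from $q$ to $(\Phi,v)$ is an invertible local change of fields. Let $\fL'$ be the Lie algebra of functionals on $M$ of positive degree in the sources, expanded as formal series in $\psi$ and $v$.

For $F\in\cV[\epsilon]$ write $F(\mathbf q,\mathbf p)=F'+F''\epsilon$ and set $\widehat F=\int dt\,F''$. Set also $\Theta=\sum_k\int_M\dot q_k\,p^k$. If $z$ is any of the variables $q_k,p^k$ and $\bz$ is its superfield, then
\begin{equation}\label{super}
\{\widehat F,\bz\}=(F,z)(\mathbf q,\mathbf p),\qquad \{\Theta,\bz\}=-\epsilon\,D\bz .
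\end{equation}
To check the first formula, write $\bz=z+\check z\epsilon$, and let $A+B\epsilon$ be the right derivative of $F$ by $z$, evaluated on the superfields. The right derivatives of $\widehat F$ by $\check z$ and $z$ are then $A$ and $(-1)^{\tilde z}B$. Our choice of sources means that $\{\check z,z'\}=(z,z')$ and $\{z,\check z'\}=(-1)^{\tilde z}(z,z')$, which gives the claim. The second formula follows directly from the same brackets.

From (\ref{super}) we get
\[
\{\widehat F,\widehat G\}=\widehat{(F,G)},\qquad \{\Theta,\widehat F\}=\widehat{\epsilon\,\partial_tF},\qquad \{\Theta,\Theta\}=0 .
\]
Hence each weak Hamiltonian structure defines a total BRST charge of the extended system,
\[
\Omega_{\bS}=\Theta+\widehat{\bS}.
\]
Time derivatives enter it only through $\Theta$. By (\ref{desc}) its descendent form is $\omega_c$, and by (\ref{super}) its Hamiltonian $\Sigma$ is $S$. In particular, $\Omega_{\bS}$ satisfies (H) with $X=0$.

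We equip $\fL'$ with the differential $Q'=\{\Omega_{\bS_1},\,\cdot\,\}$. Then $F\mapsto\widehat F$ is a homomorphism $\fH\to\fL'$, and
\begin{equation}\label{Qprime}
(Q'+\epsilon D)\,\bz=(\bS_1,z)(\mathbf q,\mathbf p).
\end{equation}
The next lemma says that the added fields are auxiliary; compare \cite{BG2}.

\begin{lemma}\label{split}
There is a change of fields $(\Phi,\psi,v)\mapsto(\Phi',\psi,w)$, formal in $\psi$ and $v$, such that
\[
Q'\Phi'=(Q\Phi)(\Phi'),\qquad Q'\psi_k=w_k,\qquad Q'w_k=0 .
\]
The fields $\psi,w$ generate the same closed differential ideal $I$ as $\psi,v$, and $\Phi'=\Phi$ modulo $I$.
\end{lemma}

\begin{proof}
Put $w_k=Q'\psi_k$. By (\ref{Qprime}), $w_k$ equals $\pm v_k$ plus terms linear in $\psi$. This can be solved for $v$ by iteration, so $(\Phi,\psi,w)$ are coordinates. The ideal $I$ is $Q'$-invariant, and $Q'\Phi=Q\Phi$ modulo $I$.

Let $\varsigma$ be the evolutionary field with $\varsigma w_k=\psi_k$ and $\varsigma\psi_k=\varsigma\Phi=0$. The field $U=[Q',\varsigma]$ commutes with $Q'$ and satisfies $U\psi=\psi$, $Uw=w$, $U\Phi\in I$. Thus $U$ is the operator counting $\psi$ and $w$, plus terms that raise their number. It is therefore invertible on $I$. Consequently each function of $\Phi$ has a unique $U$-invariant representative modulo $I$. Let $\Phi'$ be the representative of $\Phi$. The functions $Q'\Phi'$ and $(Q\Phi)(\Phi')$ are $U$-invariant and agree modulo $I$, so they are equal.
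\end{proof}

We lift this change to a canonical transformation and identify the original fields and sources with $\Phi'$ and $\bar\Phi'$. This embeds $\fL$ into $\fL'$. Denoting by $\bar\psi'$ and $\bar w$ the new sources of $\psi$ and $w$, we have
\[
\Omega_{\bS_1}=\Omega_1+\Omega_{\rm aux},\qquad \Omega_{\rm aux}=\sum_k\int_M w_k\,\bar\psi'^{\,k}.
\]
The variables $(\psi,w)$ and $(\bar w,\bar\psi')$ form contractible pairs. In other words, the operator counting either kind of pair is the commutator of $Q'$ with a derivation. This has two consequences, valid in each degree:
\begin{itemize}
\item[(i)] the embedding $\fL\to\fL'$ is a quasi-isomorphism;
\item[(ii)] the reduction of $\fL'$ modulo $I$ is a quasi-isomorphism of complexes.
\end{itemize}

\subsection{The correspondence}
We say that a total BRST charge $\Omega$ and a weak Hamiltonian structure $\bS$ \emph{correspond} if
\begin{equation}\label{corr}
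\Omega+\Omega_{\rm aux}=e^{\{G,\,\cdot\,\}}\,\Omega_{\bS}
\end{equation}
for some even $G\in\fL'$ of ghost number $0$ and degree $\geq2$.

\begin{thm}\label{B}
Let $\cF$ be non-characteristic. Then both homomorphisms
\[
\fL\longrightarrow\fL'\longleftarrow\fH
\]
are quasi-isomorphisms in each degree. The relation (\ref{corr}) is a bijection between the equivalence classes of total BRST charges with leading term $\Omega_1$ and the equivalence classes of weak Hamiltonian structures.
\end{thm}

\begin{proof}
The second statement follows from the first by the Goldman--Millson theorem (Appendix \ref{GM}). In view of (i), it remains to consider $\fH\to\fL'$. Fix a degree $m\geq1$.

\emph{Step 1: reduction to a slice.} Let $\cW$ be the space of functionals on a slice which depend on $\Phi_k$, $D^jp^k$, $D^j\bar q^{\,k}$ and have degree $m$ in $p$ and $\bar q$. The reduction of $\fL'_m$ modulo $I$ is $\cW/D\cW$. The operator $D$ preserves the labels $k$ of the sources, so it is injective on $\cW$ by Lemma \ref{inj}. Taking the coefficient of $\epsilon$ therefore gives a quasi-isomorphism
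\[
(\cW[\epsilon],\,Q'+\epsilon D)\longrightarrow\cW/D\cW .
\]
By (\ref{Qprime}), the map $F\mapsto F(q,p+\bar q\epsilon)$ with $q_k=\Phi_k$ is a chain map $\fH_m\to\cW[\epsilon]$. Its composition with the last arrow is $\widehat F$ modulo $I$. On the multiples of $\epsilon$, and on the quotients by them, it induces the inclusion $\cV_m\to\cW$. By (ii) and the five lemma, it suffices to prove that this inclusion is a quasi-isomorphism.

We factor it as $\cV_m\subset\cW_b\subset\cW$. Here $\cW_b$ consists of the series in which the number $j$ of time derivatives on the sources is bounded. By (\ref{Qprime}), the differential acts on the sources by
\begin{equation}\label{Qp}
Q'p^k=(Ap)^k,\qquad Q'\bar q^{\,k}=(A\bar q)^k\pm(Dp^k+p^{k-1}),
\end{equation}
where $p^{-1}=0$ and the linear operator $Ap=(S_1,p)$ differentiates only along $N$.

\emph{Step 2: $\cV_m\to\cW_b$ is a quasi-isomorphism.} By (\ref{Qp}), $D^jQ'\bar q$ equals $\pm D^{j+1}p$ plus terms with at most $j$ time derivatives on the sources. We may therefore use
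\[
p,\qquad D^j\bar q,\qquad D^jQ'\bar q\qquad(j\geq0)
\]
as the source variables. For bounded $j$, this change and its inverse are finite compositions of continuous substitutions. So $\cW_b$ has the same description in the new variables. The last two families form contractible pairs, and the functionals independent of them make up $\cV_m$.

\emph{Step 3: $\cW/\cW_b$ is acyclic.} Filter this complex by the number of $\bar q$'s, which lies between $0$ and $m$. It is enough to prove acyclicity for the associated graded differential $Q''$, obtained by dropping the last term in (\ref{Qp}).

A spatial operator $\kappa$ defines a derivation $\hat\kappa$, linear in $p$ and vanishing on the fields, by the condition $\hat\kappa\theta_c=\kappa\theta_c$. The form $\theta_c$ is $Q''$-invariant. Hence $[Q'',\hat\kappa]$ is the derivation associated with $[L_Q,\kappa]$. We let $\hat\kappa$ act on $\bar q$ by the same formula as on $p$, and prolong it so that it commutes with $D$. On functions linear in the sources, (\ref{C}) now gives
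\[
1=[Q'',\hat\kappa]+\hat\rho .
\]
Both $\hat\kappa$ and $\hat\rho$ are continuous, are linear over functions of the fields, and commute with all total derivatives. Neither increases the number of time derivatives on the sources. In degree $m$ we obtain
\[
1-\hat\rho^{\otimes m}=[Q'',\kappa_m],\qquad
\kappa_m=\mathrm{Sym}\sum_{i=1}^m\hat\rho^{\otimes(i-1)}\otimes\hat\kappa\otimes1^{\otimes(m-i)},
\]
and $\kappa_m$ preserves $\cW_b$.

Since $\rho$ is finite, $\hat\rho$ annihilates $p^k$ and $\bar q^{\,k}$ for all $k$ greater than some $K$. The part of a tame series that contains only sources with labels $k\leq K$ is local, and so lies in $\cW_b$. Thus $\hat\rho^{\otimes m}\cW\subset\cW_b$, and $\kappa_m$ is a contracting homotopy of $\cW/\cW_b$.
\end{proof}

\subsection{The Legendre map}
We now relate $S$ to the descendent form of the original system, with no auxiliary fields present.

\begin{definition}
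A \emph{Legendre map} from $\Omega$ to $S$ is a local substitution
\[
f^*q_k=\Phi_k+O(\bar\Phi),\qquad f^*p^k=O(\bar\Phi),
\]
preserving parity and ghost number, with the following properties. In each degree only finitely many $f^*p^k$ are nonzero, and
\begin{equation}\label{leg}
\cQ f^*=f^*(S,\,\cdot\,),\qquad f^*\omega_c=\omega_1+L_{\cQ}\beta
\end{equation}
for a closed form $\beta$ of positive degree.
\end{definition}

The second relation in (\ref{leg}) is the statement that replaces (H).

\begin{thm}\label{compare}
If $\Omega$ and $\bS$ correspond, then there is a Legendre map from $\Omega$ to $S$. If, in addition, $\cF$ is non-characteristic, then the $L_\infty$-algebra $\cP$ is quasi-isomorphic to $\cA$ with the brackets $(\cdots(S_m,a_1),\dots,a_m)$. The induced isomorphism in cohomology is given by $\pr$.
\end{thm}

\begin{proof}
Let $f^*$ be the transformation $e^{\{G,\,\cdot\,\}}$ of (\ref{corr}), followed by setting $\psi,w,\bar\psi',\bar w$ to zero. This homomorphism is continuous, commutes with $D$, and intertwines $\{\Omega_{\bS},\,\cdot\,\}$ with $\cQ$. By (\ref{super}), its restriction to $q$ and $p$ obeys the first relation in (\ref{leg}). Continuity gives the required finiteness.

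Let $\omega'$ be the analogue of $\omega$ for the fields $q,\psi$. Canonical transformations preserve it up to a total time derivative. Hence $f^*\omega'=\omega+D\beta$, with $\beta$ closed and of positive degree. Applying $L_{\cQ}$ gives $Df^*\omega_c=D(\omega_1+L_{\cQ}\beta)$. The second relation in (\ref{leg}) now follows from Lemma \ref{inj}.

Let $\cP_c$ be the algebra obtained by the construction of Sec.~3 from the field $(S,\,\cdot\,)$ and the potential $\vartheta_c=\theta_c+\sigma_c$ of $\omega_c$. For $\cP_c$ the map $\xi\mapsto i_\xi\omega_c$ is a bijection onto $\Lambda^1_0$. Hence $\pr:\cP_c\to\cA$ is a quasi-isomorphism, and each $a\in\cA$ has a unique Hamiltonian field $\xi_a$. By the proof of Theorem \ref{A}(c), $a\mapsto\xi_a-a$ is a strict quasi-isomorphism $\cA\to\cP_c$. In view of Theorem \ref{all}, it suffices to find an $L_\infty$-morphism $\cP\to\cP_c$ whose linear part commutes with $\pr$.

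The difference $f^*\vartheta_c-\vartheta$ is a potential of $L_{\cQ}\beta$. By Lemmas \ref{exact} and \ref{derived}, we may replace $\vartheta$ with $f^*\vartheta_c$. The linear part of this isomorphism commutes with $\pr$, because $\gamma_0^{(1)}=0$. Next, the substitution $\Phi_k\mapsto f^*q_k$, $\bar\Phi_k\mapsto\bar\Phi_k$ is unipotent, so it equals $e^X$ for some $X\in\fX$ of positive degree. Conjugating by $e^{-X}$, we may also assume that $f^*q_k=\Phi_k$.

We now use the homological field $R_\Delta$ of Appendix \ref{db}. An even point $\xi+\mu$ of $\cP$, where $\mu$ is a form, can be viewed as a pair $(s,\mu)$. Here $s$ is the section $\bar\Phi_k=-\xi_k$. The operator $e^{-\ad\xi}$ shifts the sources by $-\xi$, so the value of $R_\Delta$ at this point is the variation
\[
(s^*)'g=-s^*\cQ(g-s^*g),\qquad \mu'=s^*\big(\vartheta+(L_{\cQ}+\delta)\mu\big),
\]
where $g$ is any local function. The same formulas hold for $\cP_c$. The map $f^*$ fixes the functions of the fields, intertwines the homological fields, and takes $\vartheta_c$ to $\vartheta$. Therefore the formal map $(s,\mu)\mapsto(f\circ s,\mu)$ intertwines the two fields $R_\Delta$. It is the required morphism.
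\end{proof}

\subsection{Necessity of the condition}
Contraction with $\cQ_1$ maps $\cC$ to the local functions linear in the sources. We call the Lagrange structure \emph{non-degenerate} if this map is bijective. The canonical Lagrange structure of a BV master action is non-degenerate, since there $\cQ_1\Phi$ is a constant invertible matrix applied to $\bar\Phi$.

\begin{thm}\label{sharp}
For a total BRST charge $\Omega$ with a non-degenerate Lagrange structure, the following are equivalent:
\begin{itemize}
\item[(a)] $\cF$ is non-characteristic;
\item[(b)] $\Omega$ corresponds to a weak Hamiltonian structure;
\item[(c)] there is a Legendre map from $\Omega$ to some $S=S_1+S_2+\cdots$.
\end{itemize}
\end{thm}

\begin{proof}
Theorems \ref{B} and \ref{compare} give (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). Let $Y_k$ and $\pi^k$ be the parts of degree one of $f^*q_k$ and $f^*p^k$. Define vector fields $Y$ and $Z$, vanishing on the sources, by
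\[
Y\Phi_k=Y_k,\qquad Z\Phi_k=(S_2,q_k)\big|_{q_l=\Phi_l,\ p=\pi}.
\]
In degree one, the first relation in (\ref{leg}) says that $\cQ_1+[Q,Y]=Z$ on functions of the fields. With $J=i_{\cQ_1}$ we thus have $J+[L_Q,i_Y]=i_Z$ on $\cC$. The bijection $J$ is linear over functions of the fields, and it commutes with the total derivatives and with $L_Q$. Hence
\[
1=[L_Q,-J^{-1}i_Y]+J^{-1}i_Z .
\]
Both $J^{-1}i_Y$ and $J^{-1}i_Z$ are spatial operators. The image of the second lies in the module generated by the finitely many nonzero forms $J^{-1}\pi^k$ and their derivatives along $N$. So it is finite.
\end{proof}

As an illustration, take the variational equation $\partial_x\dot\phi=0$, for which $Q\eta=\partial_x\dot\phi$ and $Q\phi=0$. If (\ref{C}) held with $\rho\,\cC\subset\cC_K$, then $\delta\phi_{K+1}$ would lie in $L_Q\cC+\cC_K$. At the zero field and $t=0$, every form in this space vanishes on the linearized solution $\phi=t^{K+1}$, $\eta=0$. The form $\delta\phi_{K+1}$ does not. So this theory corresponds to no weak Hamiltonian structure on the slices $t=\mathrm{const}$, although Theorem \ref{A} still applies to it.

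\appendix

\section{Derived brackets and tame series}\label{App}

\subsection{Derived brackets}\label{db}
We use the convention in which an $L_\infty$-structure is a sequence of odd symmetric operations. These are the Taylor coefficients of a formal homological vector field vanishing at the origin. An $L_\infty$-morphism is a formal map that preserves the origin and intertwines two such fields. The following lemma is a special case of results of \cite{Vor, CS}.

\begin{lemma}\label{derived}
Let $\Delta\in\fG$ be an odd element of weight $\geq0$ with $[\Delta,\Delta]=0$. Then (\ref{ell}) is an $L_\infty$-structure on $\fG_{-1}$. Let $g\in\fG$ be even, and suppose that $g$ has weight $\geq1$ or is a form of weight $\geq0$. Then $\Delta$ and $e^{\ad g}\Delta$ define isomorphic structures, and the linear part of the isomorphism is $e^{\ad g_0}$.
\end{lemma}

\begin{proof}
We extend the scalars by a Grassmann algebra, so that it suffices to compute with even elements. For $w\in\fG$ and $u\in\fG_{-1}$ put $w(u)=e^{-\ad u}w$, and define a formal vector field on $\fG_{-1}$ by
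\[
R_w(u)=w(u)_{-1}=\sum_{m\geq0}\frac1{m!}[\cdots[w_{m-1},u],\dots,u].
\]
Since $\fG_{-1}$ is abelian, the derivative of $R_w$ at $u$ in the direction $y$ is $[w(u)_0,y]$. Since $e^{-\ad u}$ preserves brackets,
\[
R_{[w,w']}(u)=[w(u)_0,R_{w'}(u)]-[w'(u)_0,R_w(u)].
\]
So $R$ is an anti-homomorphism of Lie algebras, and $R_\Delta$ is homological. The field $R_g$ vanishes at the origin and has a nilpotent linear part. Its time-one flow is therefore defined, and it carries $R_\Delta$ to $R_{e^{\ad g}\Delta}$.
\end{proof}

\subsection{Tame series}\label{tame}
In Sec.~5 the fields carry a label $k\geq0$, with finitely many fields for each label; $\Phi$ and $\Phi'$ have label $0$. By a momentum we mean a source or an antifield. It carries the label of its field.

Consider a formal series in the momenta, and in $\psi,v$ when these are present. It is \emph{tame} if, for every $K$, each homogeneous component becomes a local expression in finitely many fields when the momenta with labels $k>K$ are set to zero, together with their derivatives and variations. A sequence tends to zero if each of these truncations is eventually zero. Tame series form a complete space.

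A substitution or derivation with tame components is continuous if the images of the momenta with label $k$ tend to zero as $k\to\infty$. All vector fields are required to be continuous. In particular, a field of degree $-1$ in the variables $(q,p)$ has finitely many nonzero components.

Two kinds of maps are automatically continuous. The first are the Hamiltonian fields of tame functionals, since each truncation of a functional involves finitely many fields. For this reason the brackets of tame functionals are tame, and $e^{\{G,\,\cdot\,\}}$ is continuous for $G$ of degree $\geq2$. The second are the cotangent lifts of changes of fields in which, to each order in $\psi$ and $v$, every new field depends on finitely many old ones and conversely. The changes of fields made in Sec.~5 are of this kind.

\subsection{The Goldman--Millson theorem}\label{GM}
We use the following case of \cite[Theorem 1.1]{DR}. Let $\mathfrak g=\prod_{k\geq1}\mathfrak g_k$ and $\mathfrak g'=\prod_{k\geq1}\mathfrak g'_k$ be differential graded Lie algebras over $\mathbb R$, with a weight $k$ that is preserved by the differential and is additive under the bracket. If a weight-preserving homomorphism $\mathfrak g\to\mathfrak g'$ is a quasi-isomorphism in each weight, then it induces a bijection between the gauge classes of Maurer--Cartan elements.

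In Theorem \ref{B} we apply this to the parts of degree $\geq2$, with the weight equal to the degree minus one. The cohomological grading is the ghost number on $\fL$ and $\fL'$, and the ghost number minus one on $\fH$. If fermions are present, we keep only the direct summand on which the parity equals the ghost number modulo $2$.

\begin{thebibliography}{99}

\bibitem{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A \textbf{12} (1997) 1405.

\bibitem{BG1} G.~Barnich and M.~Grigoriev, \emph{A Poincar\'e lemma for sigma models of AKSZ type}, J. Geom. Phys. \textbf{61} (2011) 663; arXiv:0905.0547.

\bibitem{BG2} G.~Barnich and M.~Grigoriev, \emph{First order parent formulation for generic gauge field theories}, JHEP \textbf{01} (2011) 122.

\bibitem{BMS} M.~Benini, G.~Musante and A.~Schenkel, \emph{Green hyperbolic complexes on Lorentzian manifolds}, arXiv:2207.04069.

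\bibitem{Cal} D.~Calaque, \emph{Derived stacks in symplectic geometry}, arXiv:1802.09643.

\bibitem{CS} A.~S.~Cattaneo and F.~Sch\"atz, \emph{Equivalences of higher derived brackets}, J. Pure Appl. Algebra \textbf{212} (2008) 2450; arXiv:0704.1403.

\bibitem{DR} V.~A.~Dolgushev and C.~L.~Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015) 260; arXiv:1407.6735.

\bibitem{GD} M.~A.~Grigoriev and P.~H.~Damgaard, \emph{Superfield BRST charge and the master action}, Phys. Lett. B \textbf{474} (2000) 323.

\bibitem{KLS} D.~S.~Kaparulin, S.~L.~Lyakhovich and A.~A.~Sharapov, \emph{BRST analysis of general mechanical systems}, J. Geom. Phys. \textbf{74} (2013) 164; arXiv:1207.0594.

\bibitem{KazLS} P.~O.~Kazinski, S.~L.~Lyakhovich and A.~A.~Sharapov, \emph{Lagrange structure and quantization}, JHEP \textbf{07} (2005) 076.

\bibitem{KKVV} P.~Kersten, I.~Krasil'shchik, A.~Verbovetsky and R.~Vitolo, \emph{Hamiltonian structures for general PDEs}, arXiv:0812.4895.

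\bibitem{LS} S.~L.~Lyakhovich and A.~A.~Sharapov, \emph{BRST theory without Hamiltonian and Lagrangian}, JHEP \textbf{03} (2005) 011.

\bibitem{Sh2} A.~A.~Sharapov, \emph{Peierls brackets in non-Lagrangian field theory}, arXiv:1408.2329.

\bibitem{Sh1} A.~A.~Sharapov, \emph{Variational tricomplex of a local gauge system, Lagrange structure and weak Poisson bracket}, arXiv:1506.04652.

\bibitem{Sh3} A.~A.~Sharapov, \emph{Variational tricomplex, global symmetries and conservation laws of gauge systems}, SIGMA \textbf{12} (2016) 098; arXiv:1607.01626.

\bibitem{Vor} Th.~Voronov, \emph{Higher derived brackets and homotopy algebras}, J. Pure Appl. Algebra \textbf{202} (2005) 133; arXiv:math/0304038.

\end{thebibliography}

\end{document}
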